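\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\atanh}{arctanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\ones}{\mathbf 1}

\title{Belief Propagation Responses at Zero Field:\\
Classification, Least Index, and Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which closed manifolds are regular components of the set of
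belief propagation fixed points of an Ising model when the fields at
finitely many vertices vary. On graphs of degree at most \(\Delta\) with
couplings at most \(|J|\) in magnitude, none occurs if
\((\Delta-1)\tanh|J|\le1\). Above this threshold exactly the stably
parallelizable manifolds occur. Each occurs on a connected simple
bipartite \(\Delta\)-regular graph with coupling \(J\) on every edge and
all remaining fields zero. The Bethe Hessian can be required to have at
most two negative eigenvalues along the component, and two is optimal.
Genus \(g\) requires \(\Theta(\log g)\) vertices, and this size is attained
at zero field with a condition number and a parameter tolerance
independent of \(g\). These results strengthen a theorem of Watanabe on
surfaces at one special coupling with genus-dependent fields. We also show
that his finiteness theorem for binary pairwise models fails for three
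states and for three-body factors.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

Let the external fields at \(d\) vertices of a finite Ising model vary, and
hold the other parameters fixed. The positive fixed points of belief
propagation (BP) then sweep out a set of expected dimension \(d\). Two
things restrict its compact components. Weak couplings force a unique fixed
point at each field, and the defining equations frame the normal bundle.
We show that there is no further restriction, even when the graph is the
only thing left to choose.

A model consists of a finite loopless multigraph \(G=(V,E)\), real
couplings \(J_e\), and real fields \(h_i\). Its positive fixed points are
the solutions of \(H(m)=h\), where \(m\in(-1,1)^V\) is the vector of
magnetizations and \(H\) is the gradient of the reduced Bethe potential
(Section~\ref{sec:bethe}). The matrix \(K=DH\) is the Bethe Hessian. For a
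set \(D\) of \(d\) \emph{controls} and \(W=V\setminus D\), the
\emph{response} is \(\{m:H_W(m)=h_W\}\). A connected component of the
response is \emph{regular} if \(DH_W\) is surjective along it.

Our starting point is the work of Watanabe \cite{response}. His
\emph{finiteness theorem} says that every such model has finitely many
admissible complex fixed points, and in particular finitely many positive
ones. His \emph{genus theorem} concerns \(d=2\), connected simple bipartite
cubic graphs, and the uniform coupling \(J_0=\frac12\log(3+\sqrt{10})\). It
realizes the closed orientable surface of genus \(g\) as a regular
component on \(\Theta(\log g)\) vertices, with bounded fields \(h_W\)
chosen according to \(g\). The number of negative eigenvalues of \(K\) on
his surfaces grows with the graph. His construction also gives no bound,
uniform in \(g\), on the conditioning or on the accuracy required of the
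fields.

Recall that a manifold is \emph{stably parallelizable} if its tangent
bundle becomes trivial after adding a trivial bundle.

\begin{maintheorem}[Classification and least index]
\label{thm:A}
Let \(\Delta\ge3\), \(d\ge1\), and \(J\in\R\), and let \(M\) be a closed
connected smooth \(d\)-manifold. The following are equivalent.
\begin{enumerate}
\item[(i)] \((\Delta-1)\tanh|J|>1\) and \(M\) is stably parallelizable.
\item[(ii)] \(M\) is diffeomorphic to a regular response component of a
model with maximum degree at most \(\Delta\), couplings \(|J_e|\le|J|\),
and arbitrary \(h_W\).
\item[(iii)] \(M\) is diffeomorphic to a regular response component on a
connected simple bipartite \(\Delta\)-regular graph with \(J_e=J\) on every
edge and \(h_W=0\).
\end{enumerate}
In \textup{(iii)} one can require that \(K\) have at most two negative
eigenvalues at every point of the component. This is optimal: for positive
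couplings, every regular compact component contains a point where \(K\) has
at least two negative eigenvalues.
\end{maintheorem}

For cubic graphs the single value \(\tanh J_0\approx0.72\) is thus replaced
by the exact range \(\tanh|J|>1/2\), and the fixed fields are removed.
Theorem~\ref{thm:A} covers all closed orientable surfaces and
three-manifolds, and all homotopy spheres \cite{km}. It excludes, for
example, \(\mathbb{CP}^2\).

For \(d\ge2\) let \(M_g\) be the connected sum of \(g\) copies of
\(S^1\times S^{d-1}\), with \(M_0=S^d\). For \(d=2\) this is the surface of
genus \(g\). Unless stated otherwise, vectors carry the maximum norm and
matrices the induced operator norm.

\begin{maintheorem}[Optimal size with uniform conditioning]
\label{thm:B}
Fix \(d\ge2\), \(\Delta\ge3\), and \(J\) with \((\Delta-1)\tanh|J|>1\).
There are \(C,\delta>0\) such that for every \(g\ge0\) some model as in
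Theorem~\ref{thm:A}\textup{(iii)}, with at most \(C\log(g+2)\) vertices,
has a regular component \(\Sigma\cong M_g\) with the following properties.
\begin{enumerate}
\item[(a)] At each point of \(\Sigma\), the matrix \(DH_W\) has norm at
most \(C\) and a right inverse of norm at most \(C\).
\item[(b)] If every coupling and every fixed field is changed by at most
\(\delta\), the response still has a regular component diffeomorphic to
\(M_g\).
\end{enumerate}
Conversely, in any model with \(n\) vertices, maximum degree at most
\(\Delta\), and \(d\) controls, the Betti numbers of a compact component sum
to at most \((\Delta+1)(2\Delta+1)^{\Delta n+d-1}\). Hence the least number
of vertices realizing \(M_g\) is \(\Theta(\log(g+2))\).
\end{maintheorem}

In \cite{response} the genus is selected by real parameters at successively
smaller scales. Here its binary digits select a word in two fixed gadgets,
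and errors decay geometrically along the word. The converse bound follows
the algebraic approach of \cite{response}.

The last result gives the exact range of the finiteness theorem.

\begin{maintheorem}[Finiteness is special to binary pairwise models]
\label{thm:C}
Let \(q,k\ge2\). Consider finite factor graphs with alphabets of size at
most \(q\) and strictly positive factors of arity at most \(k\). All of them
have finitely many positive BP fixed points if and only if \(q=k=2\).
\end{maintheorem}

Several ingredients have earlier sources. The idea of joining degenerate
blocks by weak edges and passing to a polynomial scaling limit is taken
from \cite{response}, and we use the finiteness theorem in the proof of
Theorem~\ref{thm:A}. A response is the fiberwise critical set of a family
of functions. The role of stable triviality for such sets is known from the
work of Giroux and Latour \cite{giroux,latour}; see also
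\cite[Appendix~C]{tt}. Producing a dense set of fields from trees with
\(\pm\) boundary conditions goes back to Bleher and Ganikhodjaev \cite{bg}.
Field and phase gadgets are standard in the complexity of spin systems
\cite{sly,gsv}, where they concern Gibbs measures. Our chain of digits is
modeled on the expanding maps of branched circles in \cite{williams}.
Circular components for Gaussian BP are studied in \cite{gaussian}.

Section~\ref{sec:bethe} proves the obstructions and lower bounds.
Section~\ref{sec:uniform} gives a persistence principle whose constants do
not depend on the number of variables. Section~\ref{sec:potentials}
constructs abstract potentials with the required components.
Section~\ref{sec:realization} turns them into zero-field models and
completes Theorems~\ref{thm:A} and~\ref{thm:B}.
Section~\ref{sec:infinite} proves Theorem~\ref{thm:C}.

\section{The Bethe potential and the obstructions}
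\label{sec:bethe}

\subsection{Messages, Hessian, and nonbacktracking matrix}

We recall standard facts from \cite{yfw,zeta} and \cite[\S2]{response}.
Call \(w_e=\tanh J_e\) the \emph{weight} of \(e\), and put
\(\phi_w(x)=\atanh(w\tanh x)\). The \emph{predecessors} of an arc
\(\alpha=i\to j\) are the arcs entering \(i\) other than the reverse of
\(\alpha\). A positive fixed point is a real solution of
\begin{equation}
 z_\alpha=\phi_{w_\alpha}(x_\alpha),\qquad
 x_\alpha=h_i+\sum_{\alpha'\text{ precedes }\alpha}z_{\alpha'}.
 \label{eq:bp}
\end{equation}
Through \(m_i=\tanh(h_i+\sum_{\alpha\text{ enters }i}z_\alpha)\), these
solutions correspond analytically to the critical points of
\[
 \cF_h(m)=\sum_i\bigl(S(m_i)-h_im_i\bigr)+\sum_{e=ij}I_{w_e}(m_i,m_j).
\]
Here \(S'=\atanh\). The function \(I_w(m_i,m_j)\) is analytic on
\((-1,1)^3\), even in \((m_i,m_j)\), and equal to \(-wm_im_j+O(w^2)\). Its
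derivative in \(m_i\) is \(-z_{j\to i}\), where the two messages on the edge
are the unique solution of
\begin{equation}
 z_{i\to j}=\phi_w(\atanh m_i-z_{j\to i}),\qquad
 z_{j\to i}=\phi_w(\atanh m_j-z_{i\to j}).
 \label{eq:edge}
\end{equation}
We have \(H=\nabla\cF_0\).

Define a symmetric matrix \(A(w)\) by
\begin{equation}
 x^\top A(w)x=\sum_i x_i^2+\sum_{e=ij}
 \frac{w_e^2(x_i^2+x_j^2)-2w_ex_ix_j}{1-w_e^2}.
 \label{eq:A}
\end{equation}
Let \(\beta_e\) be the correlation coefficient of the edge belief, and let
\(v_i=1-m_i^2\). Then \(\beta_e\) has the sign of \(w_e\), it equals \(w_e\)
at \(m=0\), and
\begin{equation}
 \diag(\sqrt v)\,K\,\diag(\sqrt v)=A(\beta),\qquad
 \phi_{w_e}'(x_{i\to j})=\beta_e\sqrt{v_i/v_j}.
 \label{eq:hessian}
\end{equation}
For the second identity, differentiate
\(m_j=\tanh(x_{j\to i}+\phi_{w_e}(x_{i\to j}))\) in \(x_{i\to j}\); this
derivative is the covariance of the two spins.

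Let \(B(w)_{\alpha\alpha'}=w_\alpha\) if \(\alpha'\) precedes \(\alpha\),
and \(0\) otherwise. Write \(\rho(w)\) for its spectral radius. The
Ihara--Bass formula \cite{zeta} is
\(\det(I-B(w))=\det A(w)\prod_e(1-w_e^2)\). For \(w\in[0,1)^E\), the
homotopy \(\tau w\) and the Perron--Frobenius theorem give
\begin{equation}
 \rho(w)<1\ \Longrightarrow\ A(w)\succ0,\qquad
 \rho(w)=1\ \Longrightarrow\ \det A(w)=0.
 \label{eq:ihara}
\end{equation}

Two reductions follow from \eqref{eq:edge}, from
\(\phi_w\circ\phi_{w'}=\phi_{ww'}\), and from \(K_{ii}>0\). Both hold up to
additive constants.
\begin{itemize}
\item[(R1)] Minimize over a leaf with field \(h\), joined by weight \(w\) to
a vertex of magnetization \(m\). The result is the term \(-\phi_w(h)m\). If
\(h=0\), the minimizer is \(wm\).
\item[(R2)] Minimize over a zero-field vertex of degree two with incident
weights \(w,w'\). The result is one edge term of weight \(ww'\).
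\end{itemize}

\begin{lemma}
\label{lem:order}
Let \(G\) be connected with positive couplings.
\begin{enumerate}
\item[(a)] Distinct critical points \(m\le m'\) of \(\cF_h\) satisfy
\(m_i<m_i'\) for all \(i\).
\item[(b)] If \(K\succeq0\) is singular, its kernel is spanned by a strictly
positive vector.
\item[(c)] \(\cF_h\) has global minimizers. They stay in a compact set when
\(h\) is bounded, and they are closed under coordinatewise minimum and
maximum.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:hessian}, \(K_{ij}<0\) on edges. If (a) failed, some edge
\(ij\) would have \(m_i=m_i'\) and \(m_j<m_j'\), giving \(H_i(m')<H_i(m)\).
Part (b) is the Perron--Frobenius theorem. Since \(H_i-\atanh m_i\) is
bounded, clamping the coordinates to a large compact box lowers \(\cF_h\)
at points outside it. Finally, \(K_{ij}\le0\) for \(i\ne j\) gives
\(\cF_h(m\wedge m')+\cF_h(m\vee m')\le\cF_h(m)+\cF_h(m')\).
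\end{proof}

\subsection{Threshold, framing, and Betti numbers}
\label{sec:necessary}

Let \(\Sigma\) be a component as in Theorem~\ref{thm:A}(ii). The gradients
of the \(H_i\), \(i\in W\), frame its normal bundle, so \(\Sigma\) is stably
parallelizable. Suppose \((\Delta-1)\tanh|J|\le1\). Then
\(|\phi_{w_e}(x)-\phi_{w_e}(x')|<|x-x'|/(\Delta-1)\) for \(x\ne x'\), so
\eqref{eq:bp} has at most one solution at each field. Thus
\(H_D\colon\Sigma\to\R^d\) is injective. By invariance of domain its image
is open as well as compact, which is impossible. This proves
(ii)\(\Rightarrow\)(i). The implication (iii)\(\Rightarrow\)(ii) is trivial.

For the Betti bound use the variables \(e^{2z_\alpha}\) and \(e^{2h_i}\),
\(i\in D\). After clearing denominators, \eqref{eq:bp} consists of
polynomials of degree at most \(\Delta+1\) in at most \(\Delta n+d\)
variables. A compact response component lies in the open positive orthant,
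so it is a connected component of their real zero set. By Milnor
\cite{milnor}, a real zero set of polynomials of degree at most \(k\) in
\(\R^N\) has total Betti number at most \(k(2k-1)^{N-1}\). This gives the
converse in Theorem~\ref{thm:B}, since \(M_g\) has total Betti number
\(2g+2\).

\subsection{Every compact component reaches index two}

\begin{proposition}
\label{prop:index}
If all couplings are positive, every regular compact component \(\Sigma\)
contains a point where \(K\) has at least two negative eigenvalues.
\end{proposition}

\begin{proof}
The map \(H_D|_\Sigma\) has finite fibers by the finiteness theorem, so it
has rank \(d\) somewhere. By Sard's theorem we can fix all control fields
except one, at a vertex \(v\), and obtain a regular circle in \(\Sigma\).
Magnetizations outside the graph component of \(v\) are constant on this
circle, so we may assume that \(G\) is connected.

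Put \(s=H_v(m)\). On the circle the matrix \([K,-e_v]\) has full rank, so
\(K\) has corank at most one. Parametrize the circle analytically by
\(\R/\Z\) so that \((\dot m,\dot s)\) is a positive multiple of
\((\adj(K)e_v,\det K)\). The function \(s\) is analytic and nonconstant.
Choose a global minimum \(\tau_0\) and a global maximum
\(\tau_1\in(\tau_0,\tau_0+1)\). At both points \(\det K\) changes sign.

Suppose \(K\succeq0\) at both. By Lemma~\ref{lem:order}(b), every coordinate
of \(\dot m\) is positive at \(\tau_0\) and at \(\tau_1\). The mountain
climbing theorem for piecewise strictly monotone functions
\cite{whittaker} gives paths
\[
 a\colon[0,1]\to[\tau_0,\tau_1],\qquad
 b\colon[0,1]\to[\tau_1-1,\tau_0]
\]
from \(\tau_0\) to the other endpoints, with \(s\circ a=s\circ b\). Passing
to a subinterval, we may assume \(0<a-b<1\) on \((0,1)\). There \(m(a)\) and
\(m(b)\) are distinct fixed points at the same field. By
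Lemma~\ref{lem:order}(a), the set of times at which \(m(a)>m(b)\) in all
coordinates is open and closed in \((0,1)\). It contains the times near
\(0\). Near \(1\), however, \(a<b+1\) and both are close to \(\tau_1\), so
\(m(a)<m(b)\). This is a contradiction.

Hence at \(\tau_0\) or \(\tau_1\) the matrix \(K\) has a negative eigenvalue
and a simple zero eigenvalue. The latter becomes negative on one side.
\end{proof}

\section{Persistence with constants independent of size}
\label{sec:uniform}

A \emph{pair} \((\cV,\Sigma)\) consists of a smooth function \(\cV(X,Y)\),
with \(d\) controls \(Y\), and a compact connected component \(\Sigma\) of
\(\{\partial_X\cV=0\}\) along which \(D\partial_X\cV\) is surjective. For
\(\cV=\cF_h\) and \(Y=m_D\), this is a regular compact response component.
The \emph{defect} of a pair is the largest number of nonpositive eigenvalues
of the full Hessian of \(\cV\) at a point of \(\Sigma\).

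A family of pairs is \emph{uniform} if there are a constant \(\Lambda\) and
a finite list of smooth functions \(f\), each defined near a compact set
\(Q_f\), such that every member has these properties.
\begin{enumerate}
\item[(U1)] \(\cV\) is a sum of terms, each a listed function \(f\) of some
of the variables, and on \(\Sigma\) the arguments of that term lie in
\(Q_f\).
\item[(U2)] Each variable occurs in at most \(\Lambda\) terms.
\item[(U3)] At each point of \(\Sigma\), the matrix \(D\partial_X\cV\) has a
right inverse of norm at most \(\Lambda\).
\end{enumerate}
A single pair is a uniform family.

\begin{lemma}[Uniform persistence]
\label{lem:persist}
For a uniform family and every small \(\varrho>0\) there is \(\delta>0\)
with the following property. Let \((\cV,\Sigma)\) be a member and
\(F=\partial_X\cV\). Let \(\hat F\) be smooth, with
\(|\hat F-F|\le\delta\) and \(\|D\hat F-DF\|\le\delta\) on the
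\(\varrho\)-neighborhood of \(\Sigma\). Then \(\hat F^{-1}(0)\) has a
component diffeomorphic to \(\Sigma\) in that neighborhood, along which
\(D\hat F\) has a right inverse of norm at most \(2\Lambda\).
\end{lemma}

\begin{proof}
By (U1) and (U2), for small \(\varrho\) the matrix \(DF\) changes by at most
\(1/(4\Lambda)\) within distance \(\varrho\) of a point of \(\Sigma\),
uniformly over the family. Take \(\delta<\min(1/(4\Lambda),\varrho/(3\Lambda))\)
and put \(F_s=F+s(\hat F-F)\) for \(0\le s\le1\). By a Neumann series,
\(DF_s\) has a right inverse of norm at most \(2\Lambda\) throughout the
neighborhood. A partition of unity gives a smooth right inverse \(R(x,s)\)
of norm at most \(3\Lambda\).

Trajectories of \(\dot x=-R(x,s)(\hat F-F)(x)\) starting on \(\Sigma\) move
at most \(3\Lambda\delta<\varrho\) by time one, and \(F_s(x(s))=0\) along
them. The time-one map embeds the closed \(d\)-manifold \(\Sigma\) in the
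regular part of \(\hat F^{-1}(0)\), which has dimension \(d\). Its image is
open and compact, hence a component.
\end{proof}

A \emph{conversion} replaces the members of a uniform family by those of
another uniform family, with diffeomorphic components, and multiplies the
number of variables by at most a constant. We may split a term into
summands, insert a zero term for each variable, and multiply all potentials
by one positive constant. We may also change coordinates in disjoint groups
of variables, using finitely many diffeomorphisms, provided the controls
change affinely among themselves. On \(\Sigma\), such a change multiplies
\(D\partial_X\cV\) by block diagonal matrices with bounded inverses and
changes the Hessian by a congruence. These operations are conversions and
preserve the defect.

An \emph{elimination} is a function \(\tilde f(x,u)\) with a smooth branch
\(u(x)\) on which \(\partial_u\tilde f=0\) and \(\partial_u^2\tilde f\) is
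invertible. Its \emph{index} is the number of negative eigenvalues of
\(\partial_u^2\tilde f\), and it is \emph{stable} if the index is zero. A
sequence of eliminations \emph{approximates} \(f\) if, up to constants, the
functions \(\tilde f(x,u(x))\) converge to \(f\) in \(C^2\) on a fixed
neighborhood of \(Q_f\). The list \(u\) may be empty, and its length may
vary along the sequence.

\begin{lemma}[Replacement]
\label{lem:replace}
Suppose each listed function of a uniform family is approximated by
eliminations. Replace each term by a fixed, sufficiently late member of its
sequence, with its own new uncontrolled variables \(u\). This is a
conversion. For a single pair, the defect increases by at most the sum of
the indices of the inserted eliminations.
\end{lemma}

\begin{proof}
First substitute the reduced functions \(\tilde f(x,u(x))\). By (U2),
Lemma~\ref{lem:persist} applies to all members at once. For a single pair
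the defect does not increase, by compactness and continuity of eigenvalues.

Now restore the variables \(u\). In the coordinates \((x,u-u(x))\), the new
Hessian on the branch is the direct sum of the reduced Hessian and the
blocks \(\partial_u^2\tilde f\). Only finitely many eliminations are in use.
So these blocks, the derivative of the coordinate change, its transpose,
and their inverses are uniformly bounded. This gives (U3) and the defect
bound. The graph of the branch over the persisted component is compact and,
by the implicit function theorem, open in the stationary set.
\end{proof}

The order of choices matters below. Each application of
Lemma~\ref{lem:replace} fixes finitely many gadgets for the whole family
before the next tolerance is chosen. No tolerance depends on the member.

\section{Potentials with a prescribed component}
\label{sec:potentials}

\paragraph{Overview of the construction.}
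We first realize \(M\) by a smooth potential of defect at most one, and we
realize \(N\)-fold cyclic covers by a uniform family in \(O(\log N)\)
variables. We then convert any uniform family into even powers with
attractive couplings. This is the only conversion that adds negative
directions. In Section~\ref{sec:realization} each even power becomes an
Ising block at a critical point, each coupling becomes a long path, and each
field is supplied by ordered graphs of large girth.

\subsection{Stably parallelizable manifolds}

\begin{proposition}
\label{prop:generating}
Every closed connected stably parallelizable \(d\)-manifold \(M\) is
diffeomorphic to the component of a pair of defect at most one.
\end{proposition}

\begin{proof}
The bundle \(TM\oplus\R\) is trivial \cite[Lemma~3.5]{km}, so \(M\) immerses
in \(\R^{d+1}\) by Hirsch's theorem \cite{hirsch}. Since \(M\) is
orientable, the immersion extends to a local diffeomorphism
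\(\iota=(Y,Z)\colon\mathcal N\to\R^d\times\R\), where
\(\mathcal N=M\times(-1,1)\). Let \(\nu\) be the second coordinate of
\(\mathcal N\), and pull \(\partial_Z\) back to \(\mathcal N\).

We solve \(\partial_Zf=\nu\) near \(M\) by the usual argument for a
nontrapping vector field. The function \(Z\) increases at unit speed along
orbits, so the orbit of each \(p\in M\) reaches a point outside \(M\). This
embedded segment has a flow box whose far end misses \(M\). Given a function
\(\nu_0\) supported in the near end, integrate it along the flow and cut off
in the far end. The result is a compactly supported \(f_0\) with
\(\partial_Zf_0=\nu_0\) near \(M\). A finite partition of unity now gives
\(f\).

Choose an embedding \(e\colon\mathcal N\to\R^k\). The map
\((p,\xi)\mapsto(\iota(p),e(p)+\xi)\) is a local diffeomorphism and is
injective on \(M\times\{0\}\). It therefore identifies a neighborhood of
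\(M\times\{0\}\) with an open subset of \(\R^{d+1+k}\). On that set define
\[
 \cV=f(p)+\sum_j\xi_j^2+L\sum_jY_j^2,
\]
with controls \(Y\). In the local coordinates \((Y,Z,\xi)\), the stationary
equations are \(\nu=0\) and \(\xi=0\). They cut out \(M\) regularly. For
large \(L\) the Hessian is positive definite on the hyperplane \(dZ=0\).
\end{proof}

\subsection{Cyclic covers from binary digits}

\begin{proposition}
\label{prop:covers}
Let \((\cV_0,\Sigma_0)\) be a pair, and let
\(\vartheta\colon\Sigma_0\to\R/\Z\) be smooth and surjective on fundamental
groups. The cyclic covers
\[
 \Sigma_N=\{(p,s)\in\Sigma_0\times\R/N\Z:\ s\equiv\vartheta(p)\bmod1\},
 \qquad N\ge1,
\]
are the components of a uniform family with \(O(\log(N+1))\) variables.
\end{proposition}

\begin{proof}
\emph{Two substitution maps.} Choose a smooth \(\mu\colon\R\to[0,1]\)
supported in \([-\frac13,\frac13]\) and equal to \(1\) on
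\([-\frac14,\frac14]\). Let \(\mu_N\) be its \(N\)-periodization. Choose a
smooth nondecreasing \(\chi\) equal to \(0\) for \(s\le\frac16\) and to
\(1\) for \(s\ge\frac14\). Put
\[
 c(s)=(\cos2\pi s,\sin2\pi s,0),\qquad c_N(s)=c(s)+\mu_N(s)e_3 .
\]
The curve \(c_N\) winds \(N\) times, and its third coordinate marks one
turn. For \(x\in\R^3\) off the vertical axis, let \(\theta(x)\in\R/\Z\) be
its angle. Thus \(\theta(c_N(s))=s\bmod1\).

For \(b\in\{0,1\}\) and \(N'=2N+b\), the formula \(\sigma(s)=2s+b\chi(s)\)
on \([-\frac12,N-\frac12]\) defines a diffeomorphism
\(\R/N\Z\to\R/N'\Z\) with \(2\le\sigma'\le C\). On this interval
\(\mu_{N'}(\sigma(s))=\mu(2s)\). Hence \(c_{N'}(\sigma(s))=c(2s)+\pi_b(s)\),
where
\[
 \pi_b(s)=c(2s+b\chi(s))-c(2s)+\mu(2s)e_3
\]
is independent of \(N\) and supported in \([-\frac14,\frac14]\). Let
\(\Pi_b\) be the \(1\)-periodization of \(\pi_b\), and define
\[
 T_b(x)=c(2\theta(x))+(3x_3^2-2x_3^3)\,\Pi_b(\theta(x)).
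\]
Wherever \(\Pi_b(s)\ne0\), the value \(\mu_N(s)\) is \(1\) on the marked
turn and \(0\) on the others. The derivative of \(3x_3^2-2x_3^3\) vanishes
at both values. Therefore
\begin{equation}
 T_b(c_N(s))=c_{N'}(\sigma(s)),\qquad
 DT_b(c_N(s))=\sigma'(s)\,c_{N'}'(\sigma(s))\,d\theta .
 \label{eq:substitution}
\end{equation}

\emph{The chain.} Write \(N=N_k\) in binary, with \(N_0=1\) and
\(N_j=2N_{j-1}+b_j\). Let \(\sigma_j\) be the corresponding maps, and extend
\(\vartheta\) to a neighborhood of \(\Sigma_0\). For
\(x=(x_0,\dots,x_k)\in(\R^3)^{k+1}\), consider the square system
\(E(x,p)=0\) given by
\begin{align*}
 E_0&=\bigl(x_{0,1}^2+x_{0,2}^2-1,\ x_{0,3}-\mu_1(\theta(x_0))\bigr),\\
 E_j&=x_j-T_{b_j}(x_{j-1})\qquad(1\le j\le k),\\
 E_{k+1}&=(2\pi)^{-1}\sin2\pi\bigl(\theta(x_k)-\vartheta(p)\bigr).
\end{align*}
It is solved by \(x_j=c_{N_j}(s_j)\), where \(s_j=\sigma_j(s_{j-1})\) and
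\(s_k\equiv\vartheta(p)\bmod1\). Since \(s_0=\theta(x_0)\) determines
\(s_k\), these solutions with \(p\in\Sigma_0\) form an embedded copy of
\(\Sigma_N\).

At such a solution consider \(D_xE\,\dot x=e\), and put
\(\xi_j=d\theta(\dot x_j)\). By \eqref{eq:substitution},
\[
 \dot x_j=\sigma_j'c_{N_j}'\xi_{j-1}+e_j,\qquad
 \xi_j=\sigma_j'\xi_{j-1}+d\theta(e_j),\qquad \xi_k=e_{k+1}.
\]
Also \(|\dot x_0|\le C(|\xi_0|+|e_0|)\). Solving for the \(\xi_j\) backwards
and using \(\sigma_j'\ge2\) gives
\[
 |\dot x_j|\le C\sum_{i\ge j}2^{\,j-i}|e_i| .
\]
Thus \(D_xE\) is invertible, and both its inverse and the transpose of its
inverse have norm bounded independently of \(N\).

\emph{The potential.} Put \(\cV_N=\cV_0(p)+y\cdot E(x,p)\), with new
uncontrolled variables \(x,y\) and the old controls. The solutions above,
with \(y=0\), are stationary. Conditions (U1) and (U2) hold because only the
two maps \(T_0,T_1\) occur. At \(y=0\) the linearized stationary equations
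have left sides
\[
 (D_xE)^\top\dot y,\qquad
 D\partial_X\cV_0\,\dot p+(D_XE)^\top\dot y,\qquad
 D_xE\,\dot x+D_pE\,\dot p .
\]
Solving successively for \(\dot y,\dot p,\dot x\) gives (U3). The closed
connected \(d\)-manifold \(\Sigma_N\) therefore lies in the regular part of
the stationary set and is a component.
\end{proof}

\subsection{Reduction to even powers and attractive couplings}

\begin{proposition}
\label{prop:powers}
Let \(r\ge4\) be even. Every uniform family can be converted into one whose
potentials have the form
\begin{equation}
 \sum_iX_i^r-\lambda\sum_{ij\in\mathcal E}X_iX_j-\sum_ic_iX_i .
 \label{eq:powers}
\end{equation}
Here the \(X_i\) include the controls, \(\lambda>0\) is common to the
family, the \(c_i\) lie in a finite set, and \(\mathcal E\) is a multigraph
of bounded degree, with loops allowed. For a single pair the defect
increases by at most one.
\end{proposition}

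\begin{proof}
We use penalties as follows. Let \(R_j=u_j-\varphi_j(x,u_1,\dots,u_{j-1})\),
and let \(u^0(x)\) solve \(R=0\). As \(L\to\infty\), the functions
\(P(x,u)+L\sum_jR_j^2\) are stable eliminations approximating
\(P(x,u^0(x))\). Indeed, in the coordinates \((x,R)\) the stationary
equation is \(R+(2L)^{-1}\partial_RP=0\). It has a solution \(R=O(1/L)\) in
\(C^2\) on compact sets, with Hessian \(2LI+O(1)\).

Apply Lemma~\ref{lem:replace} at each of the following steps.

\emph{Step 1.} Approximate each listed function by a polynomial.

\emph{Step 2.} Since \(4ab=(a+b)^2-(a-b)^2\), a polynomial is an affine
function of \(x\) and of finitely many quantities \(u_j=\ell_j^2\), where
\(\ell_j\) is linear in \(x,u_1,\dots,u_{j-1}\). Impose these relations by
penalties. The result is a cubic polynomial plus \(L\sum_j\ell_j^4\). A real
cubic form is a sum of cubes of linear forms. So every term is now a
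polynomial of degree at most two, which we call quadratic, or is \(\ell^3\)
or \(\ell^4\) with \(\ell\) linear.

\emph{Step 3.} Subtract the Taylor polynomials of degree two in \(\ell\)
from
\[
 \frac{(1+\eta\ell)^r}{\binom r3\eta^3}
 \qquad\text{and}\qquad
 \frac{(1+\eta\ell)^r+(1-\eta\ell)^r}{2\binom r4\eta^4}.
\]
As \(\eta\downarrow0\) the results converge to \(\ell^3\) and \(\ell^4\).
Every term is now quadratic or is \(\ell^r\) with \(\ell\) affine.

\emph{Step 4.} Replace \(\ell^r\) by \(u^r+L(u-\ell)^2\). For each older
variable \(x_i\), approximate a zero term by \((\eta x_i)^r\), and then
rescale \(x_i\). The potential becomes \(\sum_iX_i^r\) plus quadratic terms.

\emph{Step 5.} Let \(Q\) be a quadratic term and \(s\) the sum of its
variables. Choose \(a>0\) so that all coefficients of degree two in
\(Q-a^2s^2\) are nonpositive. Replace \(Q\) by
\[
 Q-a^2s^2+u^r-L^2u^2-2aLus
 =Q-(Lu+as)^2+L^{-r}(Lu)^r .
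\]
As \(L\to\infty\), this is an elimination of index one approximating \(Q\).
All coefficients of degree two are now nonpositive.

\emph{Step 6.} Round those finitely many coefficients to nonpositive integer
multiples of one small \(\lambda>0\). This gives \eqref{eq:powers}.

Only Step~5 is unstable. For a single pair, collect all quadratic terms
into one before that step.
\end{proof}

\section{Realization at one coupling and zero field}
\label{sec:realization}

On a bipartite graph, reversing the spins in one color class changes \(J\)
to \(-J\). It preserves zero fields, norms, and the inertia of \(K\). We
therefore assume \(J>0\), and put \(t=\tanh J\) and \(\phi=\phi_t\). Since
\((\Delta-1)t>1\) and \(\phi\) is strictly concave on \((0,\infty)\), there
is \(z^*\in(0,J)\) with
\begin{equation}
 z^*=\phi((\Delta-1)z^*),\qquad (\Delta-1)\,\phi'((\Delta-1)z^*)<1 .
 \label{eq:zstar}
\end{equation}
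Connected bipartite \(\Delta\)-regular graphs of arbitrarily large girth
exist, by \cite{es} and passage to a bipartite double cover.

Call a model \emph{completable} if it has the following properties.
\begin{itemize}
\item Its degrees are at most \(\Delta\), and every graph component has a
vertex of smaller degree.
\item Each weight is \(t^{\ell_e}\) for an integer \(\ell_e\ge1\), and
replacing each edge \(e\) by a path of length \(\ell_e\) gives a simple
bipartite graph.
\item The fields satisfy \(|h_i|\le(\Delta-\deg i)z^*\).
\end{itemize}

\subsection{A critical block at every supercritical coupling}

The next lemma takes the place of the explicit fold in \cite{response}. We
build a model with two coexisting global minimizers and follow their
coexistence until it ends.

\begin{lemma}
\label{lem:critical}
There is a connected completable model with a zero-field vertex of degree
less than \(\Delta\), and with a global minimizer of \(\cF_h\) at which
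\(K\) is singular.
\end{lemma}

\begin{proof}
Constants in this proof depend only on \(\Delta\) and \(t\).

\emph{Step 1: a nearly critical graph.} Fix an integer \(R\) with
\((\Delta-2/R)t>1+t\), and an odd \(\ell\) with \((\Delta-1)t^\ell<1\). Take
a connected bipartite \(\Delta\)-regular graph of large girth \(\gamma\).
Choose a maximal set of vertices at mutual distances greater than \(2R\).
Their balls of radius \(R\) are disjoint, so the set has at most \(|V|/R\)
elements. Delete one edge at each of them. Every vertex is now within
distance \(2R\) of a vertex of degree less than \(\Delta\). With all weights
equal to \(t\),
\[
 \ones^\top A\ones=|V|-\frac{2t}{1+t}|E|<0,
\]
so \(\rho\ge1\) by \eqref{eq:ihara}. With all weights equal to \(t^\ell\) we
have \(\rho<1\).

Change the weights from \(t\) to \(t^\ell\) one at a time. A nonbacktracking
walk of length \(n\) uses a given edge at most \(n/\gamma+1\) times. By
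Gelfand's formula, each change multiplies \(\rho\) by at least
\(t^{\ell/\gamma}\). Stop when \(\rho\) first falls below one, and let
\(G_1\) be a graph component attaining it. Its weights satisfy
\(t^{\ell/\gamma}\le\rho(w)<1\). By \eqref{eq:ihara}, \(A(w)\succ0\), while
\(A(w/\rho(w))\) is singular. Degrees are bounded, so these matrices differ
by \(O(1/\gamma)\) in Euclidean operator norm. The least eigenvalue of
\(A(w)\) is therefore \(O(1/\gamma)\).

Let \(q>0\) be its eigenvector, and let \(P\) be the set of vertices of
\(G_1\) of degree less than \(\Delta\). The eigenvalue equation gives
\(|A_{ij}|q_j\le A_{ii}q_i\), so adjacent entries of \(q\) have bounded
ratio. Since \(P\) is \(2R\)-dense, \(\sum_iq_i^2\le C\sum_{i\in P}q_i^2\).
Let \(\Pi\) be the coordinate projection onto \(P\). The largest number
\(\kappa_*\) with \(A(w)-\kappa_*\Pi\succeq0\) thus satisfies
\begin{equation}
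 0<\kappa_*\le C/\gamma .
 \label{eq:kappa}
\end{equation}

\emph{Step 2: crossing the threshold by a small margin.} Put
\[
 \theta=t^{-2}\sup_x\phi'(x)\,\phi'(z^*+\phi(x)).
\]
The two factors cannot both equal \(t\), and \(\phi'(x)\to0\) at infinity.
Hence \(0<\theta<1\). Choose an integer \(k_0\) with
\(1+1/k_0<\theta^{-1/3}\), and an integer \(n_0\) with
\(2^{n_0-1}\ge k_0t^{-2}+1\).

For \(k_0\le k\le k_0t^{-2}+1\), attach to each \(a\in P\), by one edge, a
tree of maximum degree at most three with \(k\) leaves, all at distance
\(n_0\) from \(a\). At each such leaf \(c_0\) attach a cycle
\(c_0c_1c_2c_3\). All new edges have weight \(t\), except that the
\emph{weak} edge \(c_3c_0\) has weight \(t^L\) with \(L\) odd. The product
of the weights around a cycle is \(\omega=t^{L+3}\).

Minimize the form \eqref{eq:A} over the new vertices. By (R2) at \(m=0\), a
cycle contributes \(-2\omega x_{c_0}^2/(1+\omega)\). At \(\omega=0\) a tree
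contributes zero, with minimizer \(t^{n_0}x_a\) at its leaves. For small
\(\omega\), the eliminated block is thus positive definite, and the Schur
complement is \(A(w)-\kappa(\omega)\Pi\), where
\[
 \kappa(\omega)=2kt^{2n_0}\omega+O(\omega^2).
\]
As \(k\) and \(L\) vary, the small numbers \(2kt^{2n_0+L+3}\) have
consecutive ratios at most \(1+1/k_0\). By \eqref{eq:kappa}, for large
\(\gamma\) we can choose one of them in
\([\theta^{-1/3}\kappa_*,\theta^{-2/3}\kappa_*]\). Then
\[
 \kappa(\omega)>\kappa_*,\qquad
 \kappa(\omega')<\kappa_*\quad(0\le\omega'\le\theta\omega).
\]
So the matrix \(A\) of the enlarged graph has a negative eigenvalue. If all
weak weights are multiplied by \(\theta'\in[0,\theta]\), it is positive
definite. At \(\theta'=0\) the graph is \(G_1\) with pendant trees, so
\(\rho<1\). By \eqref{eq:ihara} and continuity, \(\rho<1\) also at
\(\theta'=\theta\). Call this value \(\rho_\theta\).

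\emph{Step 3: uniqueness on the boundary of a square.} Return to the
unmodified weak weights. Put the field \(s_1\) at every \(c_1\), the field
\(s_2\) at every \(c_2\), and zero elsewhere. For \(s\in[-z^*,z^*]^2\) the
model is completable, and \(c_3\) is a zero-field vertex of degree two.

Suppose \(|s_i|=z^*\). The difference of two solutions of \eqref{eq:bp} is
fixed by a nonbacktracking matrix whose entries are secant slopes of the
updates. Each slope is at most the weight of its edge. For two consecutive
arcs through \(c_i\), the product of the slopes is a secant slope of
\(x\mapsto\phi(s_i+\phi(x))\), so it is at most \(\theta t^2\). Apart from
its first and last partial turns, a nonbacktracking walk passes through
vertices \(c_i\) exactly as often as it uses weak edges. The secant matrix
therefore has spectral radius at most \(\rho_\theta<1\). Hence the fixed
point is unique on the boundary of the square.

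\emph{Step 4: the end of coexistence.} Suppose all global minimizers are
nondegenerate throughout the square. Let \(\mathcal M\) be the set of \(s\)
with at least two of them. It is closed, since two minimizers cannot merge
at a nondegenerate critical point. It contains \(0\), because \(\cF_0\) is
even and the origin is not a minimizer by Step~2. It misses the boundary by
Step~3. Choose \(s\in\mathcal M\) with \(s_2\) maximal.

The finitely many minimizers at \(s\) continue to analytic branches of
critical points, with critical values \(F_j(s')\). All global minimizers
for \(s'\) near \(s\) lie on these branches. On a small half-disk
\(s_2'>s_2\) there is no tie for the minimum, so one branch, say the first,
is minimal throughout. Thus \(F_j-F_1\ge0\) on the closed half-disk, with
equality at its center. It follows that
\(\partial_{s_1}F_j(s)=\partial_{s_1}F_1(s)\) for all \(j\). These
derivatives are \(-\sum m_{c_1}\), so this sum is the same for all
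minimizers at \(s\). But if \(m\ne m'\) are minimizers, then \(m\wedge m'\)
and \(m\vee m'\) are strictly ordered minimizers by Lemma~\ref{lem:order}.
This contradiction proves the lemma.
\end{proof}

Fix this block, its singular minimizer \(m^*\), and its zero-field vertex
\(v\) of degree less than \(\Delta\). By Lemma~\ref{lem:order}(b), deleting
the row and column of \(v\) from \(K(m^*)\) leaves a positive definite
matrix. Eliminating the other magnetizations gives an analytic function of
\(m_v\) with a degenerate minimum. It is not constant, by the finiteness
theorem. Hence there are \(a>0\), an even \(r\ge4\), and an analytic curve
\(\mu(x)\), stationary in all coordinates other than \(v\), such that
\begin{equation}
 \mu(0)=m^*,\qquad \mu_v(x)=m_v^*+ax,\qquad
 \cF_h(\mu(x))=\cF_h(m^*)+x^r+O(x^{r+1}).
 \label{eq:block}
\end{equation}
From now on \(r\) denotes this exponent. It depends only on \(\Delta\) and
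\(J\).

\subsection{Wiring the blocks}

\begin{proposition}
\label{prop:wiring}
A uniform family of the form \eqref{eq:powers} can be converted into a
family of Bethe potentials of completable models, with finitely many weights
and field values. For a single pair the defect does not increase.
\end{proposition}

\begin{proof}
Attach to \(v\), by one edge, a zero-field tree with weights \(t\) and
maximum degree at most three. Give it more leaves than the maximum degree of
the multigraphs \(\mathcal E\), all at the same distance from \(v\). Call
these leaves \emph{ports}. By (R1), \eqref{eq:block} holds for the enlarged
block with the same \(r\), and at every port
\(\mu_p(x)=m^\circ+bx\), with common \(m^\circ\) and \(b>0\). The Hessian
\(K'\) in the coordinates other than \(v\) is positive definite.

Take one enlarged block for each variable \(X_i\). If \(X_i\) is a control,
the vertex \(v\) of its block is a control. For a large integer \(n\), put
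\(w=t^{2n}\) and define \(\epsilon>0\) by \(wb^2=\lambda\epsilon^{r-2}\).
For each \(ij\in\mathcal E\), join an unused port of block \(i\) to another
unused port of block \(j\) by an edge of weight \(w\). Put the field
\(\partial_1I_w(m^\circ,m^\circ)=O(w)\) at both ends. At one further port of
block \(i\) put the field \(c_i\epsilon^{r-1}/b\). Ports have degree at most
two and the links subdivide into even paths. For large \(n\) the model is
therefore completable.

On block \(i\) use the coordinates
\[
 m=\mu(\epsilon X_i)+\epsilon^{r/2}\xi_i,\qquad (\xi_i)_v=0,
\]
and multiply the potential by \(\epsilon^{-r}\). All limits below are in
\(C^2\) on compact sets, up to constants. Because \(\mu\) is stationary in
the \(\xi\) directions, the block term converges to
\(X_i^r+\frac12\xi_i^\top K'\xi_i\). The displacement of a port from
\(m^\circ\) is
\[
 y=\epsilon\bigl(bX_i+\epsilon^{r/2-1}(\xi_i)_p\bigr).
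\]
A link together with its two fields contributes \(-wyy'+w^2R(w,y,y')\),
where \(R\) is analytic and vanishes to second order at \(y=y'=0\). After
scaling, this converges to \(-\lambda X_iX_j\). The remaining port field
gives \(-c_iX_i\) in the limit.

Now adjoin the stable terms \(\frac12\xi_i^\top K'\xi_i\) to
\eqref{eq:powers}. Apply Lemma~\ref{lem:replace} to the finitely many
convergent terms just described, which fixes one \(n\) for the family.
Finally undo the scaling and return to the coordinates \(m\). The controls
change affinely, by \eqref{eq:block}.
\end{proof}

\subsection{Removing the fields and completing the degrees}

Let \(\Gamma\) be a connected bipartite \(\Delta\)-regular graph. Delete an
edge \(ab\), and join \(a\) and \(b\) to two outside vertices \(u\) and
\(u'\), respectively. Give all edges weight \(t\) and all vertices of
\(\Gamma\) zero field. We call this a \emph{reservoir}. Its potential is the
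sum of its edge terms and of \(S(m_i)\) over \(i\in\Gamma\).

\begin{lemma}
\label{lem:reservoir}
For either sign, as the girth of \(\Gamma\) tends to infinity, reservoirs
are stable eliminations approximating \(\mp z^*(m_u+m_{u'})\) on compact
subsets of \((-1,1)^2\).
\end{lemma}

\begin{proof}
By evenness it suffices to treat the upper sign. Given \(m_u,m_{u'}\),
define a map \(T\) on the messages of the reservoir. On the \emph{input}
\(u\to a\) it is \(\phi(\atanh m_u-z_{a\to u})\), and likewise on the input
\(u'\to b\). On all other arcs it is the update \eqref{eq:bp}. By
\eqref{eq:edge}, a fixed point of \(T\) is a stationary point in the
interior magnetizations.

Using \eqref{eq:zstar}, choose \(s<1\) with
\(s^2>\max\{t,(\Delta-1)\phi'((\Delta-1)z^*)\}\). Let \(n\) be large and let
the girth exceed \(2n+2\). Let \(j(\alpha)\) be the least number of
nonbacktracking steps from an input to \(\alpha\), and put
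\(\omega_\alpha=s^{\min(j(\alpha),n)}\). A predecessor \(\alpha'\) of
\(\alpha\) has \(\omega_{\alpha'}\le\omega_\alpha/s\). By the girth
condition, at most one arc entering a given vertex of \(\Gamma\) has
\(j<n\). In particular the outputs \(a\to u\) and \(b\to u'\) have
\(\omega=s^n\).

We claim that on the box \(|z_\alpha-z^*|\le2J\omega_\alpha\),
\begin{equation}
 \sum_{\alpha'}\Bigl|\frac{\partial T_\alpha}{\partial z_{\alpha'}}\Bigr|
 \,\omega_{\alpha'}\le s\,\omega_\alpha .
 \label{eq:contraction}
\end{equation}
For an input the left side is at most \(ts^n\le s\). For the other arcs, fix
a small \(\omega_0>0\) independent of \(n\). If
\(\omega_\alpha\le\omega_0\), then \(x_\alpha\) is within
\(2J(\Delta-1)\omega_0/s\) of \((\Delta-1)z^*\). So
\(\phi'(x_\alpha)\le s^2/(\Delta-1)\), which gives \eqref{eq:contraction}.
If \(\omega_\alpha>\omega_0\), the left side is at most
\(t(\omega_\alpha/s+\Delta s^n)\). This is at most \(s\omega_\alpha\) for
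large \(n\), because \(t<s^2\).

The constant vector \(z^*\) satisfies all equations except those of the
inputs, and the input updates take values in \((-J,J)\). Hence \(T\) maps
the box into its interior and is a contraction in the weighted maximum norm.
Its fixed point is smooth in \((m_u,m_{u'})\). On compact sets,
\eqref{eq:contraction} bounds the derivatives of \(z_\alpha\) by
\(C\omega_\alpha\). The outputs thus converge to \(z^*\) in \(C^1\). They
are the negatives of the two partial derivatives of the reduced potential,
which proves the approximation.

By \eqref{eq:hessian}, the restriction of \(DT\) to the arcs of
\(\Gamma-ab\) is diagonally similar to the matrix \(B(\beta)\) of that
graph. So \(\rho(\beta)<1\) by \eqref{eq:contraction}, and
\(A(\beta)\succ0\) by \eqref{eq:ihara}. The normalized interior Hessian is
this matrix plus a nonnegative diagonal from the two outside edges. The
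elimination is therefore stable.
\end{proof}

\begin{proposition}
\label{prop:completion}
The family of Proposition~\ref{prop:wiring} can be converted into a family
of zero-field Bethe potentials on connected simple bipartite
\(\Delta\)-regular graphs with uniform coupling \(J\). For a single pair the
defect does not increase.
\end{proposition}

\begin{proof}
Every step is an application of Lemma~\ref{lem:replace} with stable
eliminations.

\emph{Slots and links.} Subdivide the edges using (R2), so that all weights
are \(t\). Add isolated zero-field vertices until the two color classes have
equal size. This at most doubles the number of vertices. Give vertex \(i\)
exactly \(\Delta-\deg i\) \emph{slots}, and divide \(h_i\) equally among
them. Each slot then carries a value in \([-z^*,z^*]\).

The two colors have equally many slots, so we can match them by formal
\emph{links}. The graph with its links is a \(\Delta\)-regular bipartite
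multigraph, and hence has no bridge. Each of its components contains a link.
Exchanging the partners in two links from different components merges those
components. We may therefore assume that the graph with its links is
connected. A link between \(u\) and \(u'\) carries the term
\(-\eta m_u-\eta'm_{u'}\), where \(\eta,\eta'\) are its slot values.

\emph{Reduction to the values \(\pm z^*\).} At each of the two slots of a
link attach a tree. Its leaves are at distance \(n\) from the attaching
vertex, and its other new vertices have degree \(\Delta\) and zero field.
Give each of the \(\Delta-1\) slots of each leaf a value \(\pm z^*\). By
(R1), the tree at \(u\) reduces to \(-\zeta m_u\). We have \(\zeta=z^*\) if
all signs are positive and \(\zeta=-z^*\) if all are negative. Changing one
sign changes \(\zeta\) by at most \(2z^*t^n\). So \(\eta\) and \(\eta'\) can
be approximated to any accuracy. The new slots of the two trees have
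opposite colors and are equal in number. Link them by any bijection.

\emph{Equal signs.} Suppose a link between \(u\) and \(u'\) has opposite
signs. Remove it, and add isolated vertices \(y,y'\) of the colors opposite
to \(u,u'\). Link \(u\) to \(y\) using the sign at \(u\) on both slots, and
link \(u'\) to \(y'\) using the sign at \(u'\). Join the other \(\Delta-1\)
slots of \(y\) and \(y'\) by links with both signs positive. The new
variables have strictly convex potentials and are decoupled from the old
ones.

\emph{Reservoirs.} Each link now carries \(\mp z^*(m_u+m_{u'})\). Replace it
by a reservoir, using Lemma~\ref{lem:reservoir}. All fields are now zero and
all degrees equal \(\Delta\). The graph is simple and bipartite. It is
connected because the graph with its links stayed connected at each step and
\(\Gamma-ab\) is connected.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

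Assume Theorem~\ref{thm:A}(i). Proposition~\ref{prop:generating} gives a
pair of defect at most one with component \(M\). Apply
Propositions~\ref{prop:powers}, \ref{prop:wiring},
and~\ref{prop:completion}, with the exponent \(r\) of \eqref{eq:block}. The
result is a model as in (iii), of defect at most two. Together with
Section~\ref{sec:necessary} and Proposition~\ref{prop:index}, this proves
Theorem~\ref{thm:A}.

The manifold \(M_g\) bounds a regular neighborhood in \(\R^{d+1}\) of a
wedge of \(g\) circles. In particular it is stably parallelizable. Realize
\(M_2\) by Proposition~\ref{prop:generating}. Let \(\vartheta\) be induced
by collapsing its neighborhood onto one of the two circles. The
corresponding \(N\)-fold cover of the wedge has cycle rank \(N+1\), so
\(\Sigma_N\cong M_{N+1}\). Proposition~\ref{prop:covers}, with two more
pairs for \(g=0,1\), gives a uniform family realizing every \(M_g\) in
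\(O(\log(g+2))\) variables.

The same three conversions give a uniform family of models as in
Theorem~\ref{thm:A}(iii), on \(O(\log(g+2))\) vertices. By (U1), the
magnetizations on all the components lie in one compact subinterval of
\((-1,1)\). With (U3) and the degree bound, this gives (a). It also shows
that changing the couplings and fixed fields by at most \(\delta\) changes
\(H_W-h_W\) by \(O(\delta)\) in \(C^1\) near the component, uniformly in
\(g\). Lemma~\ref{lem:persist} gives (b). The converse was proved in
Section~\ref{sec:necessary}, so Theorem~\ref{thm:B} follows. \qed

\section{Infinite fibers beyond binary pairwise models}
\label{sec:infinite}

A strictly positive binary pairwise model is an Ising model, so the case
\(q=k=2\) of Theorem~\ref{thm:C} is the finiteness theorem. We construct a
circle of fixed points for \((q,k)=(2,3)\) and for \((3,2)\). The
construction combines amplification by noisy gates \cite{vn} with the
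rotational symmetry of a ring network \cite{ring}.

\subsection{Circuits as factor graphs}

We use unary gates \(x\mapsto a+bx\) with \(|a|+|b|<1\), and binary gates
\(c\,p(cx,cy)\), where \(0<c<1\) and \(p\) is one of
\[
 p_1(x,y)=\frac{x+y}2,\qquad p_2(x,y)=\frac{1-x-y-xy}2 .
\]
Each gate is affine in each input and maps inputs in \([-1,1]\) into
\((-1,1)\). A \emph{circuit} is a finite system of equations
\(x_i=G_i(x)\), where \(G_i\) is a gate whose inputs are distinct variables
other than \(x_i\). Feedback is allowed.

Introduce a spin \(\sigma_i\) and a strictly positive factor
\(1+\sigma_iG_i(\sigma)\) for each \(i\). A solution of the circuit in the
open cube gives a positive BP fixed point with magnetizations \(x\), as
follows. Factor \(i\) sends the message of mean \(x_i\) to its output spin
and uniform messages to its input spins. Spin \(i\) then sends a uniform
message to its own factor and the message of mean \(x_i\) to the others.
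Summing a factor over its output spin gives a constant, which verifies the
uniform messages. Multiaffinity verifies the remaining ones.

\subsection{A circuit with a circle of solutions}

Let \(n\) be a power of two. Unary gates followed by a binary tree of
\(p_1\)-gates, with \(c\) close to one, compute
\(\frac1n\sum_{j=1}^na_jx_j\) exactly for any given \(|a_j|<1\).

Two unary copies followed by a \(p_2\)-gate compute
\(f_c(x)=c\,p_2(c^2x,c^2x)\). At \(c=1\) this polynomial fixes \(\sqrt5-2\),
with derivative \(1-\sqrt5<-1\). For \(c\) slightly below one it therefore
has a fixed point \(x_c\in(0,\frac12)\) with derivative less than \(-1\).
Applying a high even iterate of \(f_c\) to \(x_c+x/2\), we obtain a circuit
computing a polynomial \(P\) with \(P'(0)>8\).

Take a power of two \(n>\deg P+1\), and put
\(u_j=(\cos(2\pi j/n),\sin(2\pi j/n))\). For \(0<a<1\), the system
\begin{equation}
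 x=\frac an\sum_{j=1}^nu_j\,P\bigl(\tfrac14u_j\cdot x\bigr),
 \qquad x\in(-1,1)^2,
 \label{eq:ring}
\end{equation}
is implemented by a circuit. The summand is a trigonometric polynomial of
degree less than \(n\) in the angle of \(u_j\). Its average over \(j\) thus
equals its average over the unit circle. By orthogonal symmetry, the right
side of \eqref{eq:ring} is \(a\,\psi(x_1^2+x_2^2)\,x\), where \(\psi\) is a
polynomial with \(\psi(0)=P'(0)/8>1\). Choose a small \(\varrho>0\) with
\(\psi(\varrho^2)>1\), and set \(a=1/\psi(\varrho^2)\). The whole circle
\(x_1^2+x_2^2=\varrho^2\) solves \eqref{eq:ring}. This settles
\((q,k)=(2,3)\).

\subsection{Three states and pairwise factors}

The support of \(1+\sigma p_1(\sigma',\sigma'')\) in \(\{\pm1\}^3\) is a
hexagon, which is a disjoint union of three cube edges. The support of
\(1+\sigma p_2(\sigma',\sigma'')\) is a disjoint union of one cube edge and
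two vertices. A nonnegative function supported on an edge or a vertex is a
product of nonnegative one-variable functions. The factor of a binary gate
is obtained by applying the positive kernel \((1+c\sigma\tau)/2\) in each of
the three variables. It is therefore a sum of three strictly positive
products,
\[
 \sum_{s=1}^3f_1(s,\sigma)\,f_2(s,\sigma')\,f_3(s,\sigma'').
\]
Replace it by a three-state variable \(s\), joined to the three spins by the
pairwise factors \(f_1,f_2,f_3\). Eliminating the messages at \(s\) recovers
the original factor update. The circle of fixed points thus persists in a
strictly positive pairwise model with at most three states per variable.
This proves Theorem~\ref{thm:C}. \qed

\section{Scope of the results}

The index bound of Theorem~\ref{thm:A} and the logarithmic size of
Theorem~\ref{thm:B} are attained by different graphs. The second family has
negative directions at every digit, and we have not decided whether index
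two and logarithmic size can hold together at zero field. The constants in
Theorem~\ref{thm:B} depend on \(\Delta,J,d\) and are not estimated. In the
special case treated in \cite{response}, the size is explicit and one graph
serves a range of genera by a change of fields. Here the graph depends on
the genus. As in \cite{response}, we prescribe one component and not the
entire response. Our proofs use no computer calculation and have not been
formalized.

\end{document}
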